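\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Finite-dimensional quantum isomorphisms of Hadamard graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

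\begin{document}
\maketitle

\begin{abstract}
Chan and Martin, and Gromada, proved that any two Hadamard graphs with the same number of vertices are quantum isomorphic. We show that the quantum isomorphism cannot in general be chosen finite-dimensional. The first counterexample has $64$ vertices, the smallest number possible, and the number of finite-dimensional quantum isomorphism classes of a given size is unbounded. We also determine the class of the Sylvester graph: it consists of the graphs of those Hadamard matrices whose quantum permutation group is finite. The order of this quantum group controls the dimension required, from above and below. The proofs treat both Hadamard matrices and quantum isomorphisms as unitary pseudonatural transformations of a single fibre functor.
\end{abstract}

\section{Introduction}
\subsection{Overview}
Two graphs are quantum isomorphic when two separated players sharing entanglement can convince a referee, with certainty, that they know an isomorphism~\cite{Atserias}. This notion depends on the entanglement allowed. Finite-dimensional strategies, limits of such strategies, and commuting operator strategies give three relations:
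\[
X\cong_q Y\quad\Longrightarrow\quad X\cong_{qa}Y\quad\Longrightarrow\quad X\cong_{qc}Y .
\]
The last has a combinatorial description by homomorphism counts from planar graphs~\cite{MR}. It can therefore be verified without producing a strategy, and without learning whether a finite amount of entanglement is enough.

\paragraph{Hadamard graphs.}
A Hadamard matrix $H$ of size $N$ determines a distance-regular graph $X_H$ on $4N$ vertices. Chan and Martin~\cite{ChanMartin} and Gromada~\cite{Gromada} proved that $X_H\cong_{qc}X_K$ for \emph{all} Hadamard matrices $H,K$ of the same size. Both proofs evaluate planar diagrams, and neither controls the dimension. To our knowledge the following question has remained open.
\begin{quote}
Are any two Hadamard graphs of the same size related by a finite-dimensional quantum isomorphism?
\end{quote}
We answer it in the negative. Let $S_8$ be the Sylvester matrix of size $8$, and obtain $S_8'$ from it by cyclically permuting three rows (Construction~\ref{con:K}). Put
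\[
S=\begin{pmatrix}S_8&S_8\\ S_8&-S_8\end{pmatrix},\qquad
K=\begin{pmatrix}S_8&S_8'\\ S_8&-S_8'\end{pmatrix}.
\]
We prove the following (Theorem~\ref{thm:main} and Corollary~\ref{cor:many}):
\begin{itemize}
\item The $64$-vertex graphs $X_S$ and $X_K$ satisfy $X_S\cong_{qa}X_K$, but $X_S\not\cong_qX_K$.
\item If there is a Hadamard matrix of size $M$, then the graphs of Hadamard matrices of size $16^kM$ form at least $k+1$ classes under $\cong_q$.
\end{itemize}
Graphs separating $\cong_q$ from $\cong_{qa}$ were previously obtained from Slofstra's linear system games~\cite{Slofstra,Atserias,KPS}. Those graphs are much larger, and rest on an embedding theorem for finitely presented groups.

\paragraph{Unitary pseudonatural transformations.}
Our method comes from Verdon~\cite{Verdon}, building on~\cite{MRV}. He identifies finite-dimensional quantum isomorphisms with \emph{unitary pseudonatural transformations} (UPTs) of fibre functors. UPTs can be composed and have duals, so their existence can be studied through Frobenius monoids in the category $\End(F)$ of UPTs from one fibre functor $F$ to itself.

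We take for $F$ the fibre functor attached to the bare set of $N$ rows. A Hadamard matrix $H$ gives a Frobenius monoid $W_H$ in $\End(F)$, whose underlying algebra consists of the functions on the columns. A quantum isomorphism has a row part and a column part. The row part is another object $P$ of $\End(F)$, and the column part turns out to be a unitary modification
\[
P\otimes W_K\;\cong\;W_H\otimes P .
\]
Since $P$ has a dual, the tensor powers of $W_H$ and $W_K$ must then decompose at the same rate.

\paragraph{Finite depth.}
Let $G_H$ be the quantum permutation group of $H$, and $|G_H|\in\mathbb N\cup\{\infty\}$ the dimension of its Hopf algebra. We say that $H$ has \emph{finite depth} if $|G_H|<\infty$. Sylvester matrices have finite depth. For $H$ of finite depth and any $K$ of the same size, we show that the following are equivalent (Theorem~\ref{thm:class}):
\begin{itemize}
\item There is a finite-dimensional quantum isomorphism $X_H\to X_K$.
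\item $K$ has finite depth.
\end{itemize}
The least dimension is then between $\sqrt{|G_K|/|G_H|}$ and $2|G_H||G_K|$. The construction behind the upper bound applies to every pair of Hadamard matrices, and gives explicit operators for the theorem of Chan--Martin and Gromada.

\paragraph{Earlier work.}
The object $W_H$ and the quantum group $G_H$ come from the theory of spin model subfactors~\cite{Jones,BanicaNicoara}. Burstein~\cite{Burstein} studied finite-depth examples of the kind in Example~\ref{ex:twist}, and Montgomery~\cite{Montgomery} proved that Paley matrices of type II have infinite depth. Our obstruction is modelled on the distinction between reducible and irreducible lattices in products of trees~\cite{BM,Wise}, which can be expressed using bireversible automata~\cite{GM}. The power series argument in Lemma~\ref{lem:infinite} follows the known realisations of lamplighter groups by such automata~\cite{BDR,SS}.

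\subsection{Structure}
Section~\ref{sec:background} fixes notation and recalls the facts we need. Section~\ref{sec:upt} associates a UPT to a Hadamard matrix and rewrites quantum isomorphisms as modifications. Section~\ref{sec:class} derives the obstruction and its converse. Section~\ref{sec:example} treats the graphs on $64$ vertices.

\section{Background}\label{sec:background}
Throughout, $N\geq2$, and `f.d.' means finite-dimensional.

\subsection{Quantum graph isomorphisms}
A \emph{magic unitary} on a Hilbert space $\cH$ is a square matrix of orthogonal projections on $\cH$ whose rows and columns each sum to $1$. Distinct entries of a row or column then have product zero, and the matrix is unitary.

\begin{definition}
Let $X,Y$ be graphs with adjacency matrices $\Gamma_X,\Gamma_Y$. A \emph{quantum isomorphism} $X\to Y$ is a magic unitary $\Pi$ on a Hilbert space $\cH\neq0$ such that $\Gamma_X\Pi=\Pi\Gamma_Y$. Its \emph{dimension} is $\dim\cH$. We write:
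\begin{itemize}
\item $X\cong_{qc}Y$ if a quantum isomorphism exists.
\item $X\cong_{qa}Y$ if one exists with entries in a tracial ultraproduct of matrix algebras.
\item $X\cong_qY$ if one exists of finite dimension.
\end{itemize}
\end{definition}
\noindent
These agree with the relations defined by the isomorphism game~\cite{Atserias,KPS,Brannan}. Quantum isomorphisms of dimension $1$ are ordinary isomorphisms.

\subsection{UPTs for a finite set}
Let $O(S_N^+)$ be the universal unital $*$-algebra generated by the entries $u_{ij}$ of an $N\times N$ magic unitary. It is a Hopf $*$-algebra with comultiplication $\Delta(u_{ik})=\sum_ju_{ij}\otimes u_{jk}$, counit $\epsilon(u_{ij})=\delta_{ij}$ and antipode $u_{ij}\mapsto u_{ji}$. Let $F$ be the canonical fibre functor on $\Rep(S_N^+)$.

By~\cite[\S3.2]{Verdon}, $\End(F)$ is the category of f.d.\ $*$-representations of $O(S_N^+)$. We use it in the following concrete form.
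\begin{itemize}
\item A \emph{UPT} $U$ is an $N\times N$ magic unitary on a Hilbert space of finite dimension $d_U$.
\item A \emph{modification} $f:U\to V$ is a linear map with $fU_{ij}=V_{ij}f$ for all $i,j$.
\item The \emph{composite} is $(U\otimes V)_{ik}=\sum_jU_{ij}\otimes V_{jk}$, and the unit $\one$ is $(\delta_{ij})$ on $\C$.
\item The \emph{dual} is $\overline U_{ij}=\overline{U_{ji}}$, on the conjugate Hilbert space.
\end{itemize}
The usual cups and caps are modifications, since $\sum_jU_{jk}U_{ji}=\delta_{ik}=\sum_jU_{ij}U_{kj}$. Thus $\End(F)$ is a semisimple category with duals, and Frobenius reciprocity holds in it.

For a UPT $Z$, define the \emph{fusion matrix} $\Lambda_Z(\beta,\alpha)=\dim\Hom(\beta,\alpha\otimes Z)$, where $\alpha,\beta$ range over isomorphism classes of irreducible UPTs.

\begin{lemma}\label{lem:fusion}
The matrix $\Lambda_Z$ has norm at most $d_Z$ on $\ell^2$. For nonzero UPTs $U,Z$,
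\[
\dim\End(U)\;\leq\;\dim\End(U\otimes Z)\;\leq\;d_Z^2\dim\End(U).
\]
The same inequalities hold for $Z\otimes U$.
\end{lemma}
\begin{proof}
Counting dimensions gives $\sum_\beta\Lambda_Z(\beta,\alpha)d_\beta=d_Zd_\alpha$. By reciprocity $\Lambda_Z^T=\Lambda_{\overline Z}$, so also $\sum_\alpha\Lambda_Z(\beta,\alpha)d_\alpha=d_Zd_\beta$. The Schur test gives $\|\Lambda_Z\|\leq d_Z$.

If $m$ is the multiplicity vector of $U$, then $\dim\End(U)=\|m\|^2$ and $\dim\End(U\otimes Z)=\|\Lambda_Zm\|^2$. This gives the upper bound. The lower bound holds because $f\mapsto f\otimes\id$ is injective. Composition on the left is treated in the same way.
\end{proof}

\subsection{Hadamard matrices and their graphs}
A \emph{Hadamard matrix} of size $N$ is a matrix $H$ with entries $\pm1$ and $HH^T=N\cdot1$. We use $i,j,k,l$ for rows and $a,b,c,d$ for columns. For an elementary abelian $2$-group $E$, fix a nondegenerate symmetric bicharacter $(i,a)\mapsto\chi_i(a)$. The matrix $(\chi_i(a))$ is the \emph{Sylvester matrix} of size $|E|$.

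The \emph{Hadamard graph} $X_H$ is bipartite. It has row vertices $(i,s)$ and column vertices $(a,t)$, where $s,t\in\{\pm1\}$, and these are adjacent when $H_{ia}=st$. Exchanging the two sides gives $X_H\cong X_{H^T}$.

\begin{definition}[{cf.~\cite{Gromada}}]
A \emph{signed magic unitary} is a matrix of self-adjoint operators $p_{ij}$ such that $(p_{ij}^2)$ is a magic unitary. A \emph{quantum equivalence} $H\to K$ is a pair $(p,q)$ of signed magic unitaries on a Hilbert space $\cH\neq0$ with
\[
Hq=pK .
\]
\end{definition}
\noindent
Multiplying by $H^T$ on the left and $K^T$ on the right gives $qK^T=H^Tp$. So $(q,p)$ is then a quantum equivalence $H^T\to K^T$.

The passage between graphs and matrices is due to Gromada~\cite{Gromada}. We include a proof in order to keep track of the Hilbert space.

\begin{lemma}\label{lem:graphs}
A quantum equivalence $H\to K$ on $\cH$ gives a quantum isomorphism $X_H\to X_K$ whose entries are polynomials in the $p_{ij}$ and $q_{ab}$. Conversely, a quantum isomorphism $X_H\to X_K$ on $\cH$ gives a quantum equivalence $H\to K$ or $H\to K^T$ on a subspace of $\cH$.
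\end{lemma}
\begin{proof}
Let $\sigma$ be the permutation matrix reversing the sign of each vertex. The magic unitaries which preserve the two sides and commute with $\sigma$ are exactly those of the form
\[
\Pi_{(i,s),(j,t)}=\tfrac12(p_{ij}^2+st\,p_{ij}),\qquad
\Pi_{(a,s),(b,t)}=\tfrac12(q_{ab}^2+st\,q_{ab}),
\]
for signed magic unitaries $p,q$. On the $+1$ eigenspace of $\sigma$, both adjacency matrices have all-ones off-diagonal blocks, and $\Pi$ intertwines them automatically. On the $-1$ eigenspace, $\Pi$ is $p\oplus q$ and the adjacency matrix of $X_H$ has off-diagonal blocks $H$ and $H^T$. Hence $\Pi$ is a quantum isomorphism precisely when $Hq=pK$.

Now let $\Pi$ be any quantum isomorphism. Let $B_{xy}$ be $1$ if $x,y$ lie on the same side and $0$ otherwise. Counting common neighbours in a Hadamard graph gives
\[
\Gamma^2=\tfrac N2(B+1-\sigma)=N^2\,\frac{B}{2N}+N\,\frac{1-\sigma}{2}.
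\]
The two fractions are mutually orthogonal projections. So $B$ and $\sigma$ are polynomials in $\Gamma$ with coefficients depending only on $N$, and $\Pi$ commutes with both.

The projection $(\Pi B)_{xy}=(B\Pi)_{xy}$ depends only on the sides of $x$ and $y$, and it dominates $\Pi_{xy}$. By the row and column sums it equals some projection $z$ when the sides agree and $1-z$ when they differ. In particular $z$ commutes with all entries. If $z\neq0$, the restriction of $\Pi$ to $z\cH$ preserves the sides. If $z=0$, then $\Pi$ preserves the sides as a quantum isomorphism $X_H\to X_{K^T}$.
\end{proof}

\section{Hadamard matrices as UPTs}\label{sec:upt}

\subsection{The quantum permutation group of a Hadamard matrix}
\begin{construction}[{\cite{Jones,BanicaNicoara}}]
For rows $i,j$ of $H$, define a unit vector $\xi_{ij}\in\C^N$ by $\xi_{ij}(a)=H_{ia}H_{ja}/\sqrt N$. Let $w_{ij}=w^H_{ij}$ be the projection onto it:
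\begin{equation}\label{eq:w}
(w^H_{ij})_{ab}=\tfrac1NH_{ia}H_{ja}H_{ib}H_{jb}.
\end{equation}
With either index fixed, the $\xi_{ij}$ form an orthonormal basis. So $W_H=(w^H_{ij})$ is a UPT of dimension $N$.
\end{construction}

\begin{lemma}\label{lem:frob}
The UPT $W_H$ is self-dual. The maps $1\mapsto\sum_a|a\rangle$ and $|a\rangle\mapsto|a\rangle\otimes|a\rangle$ are modifications $\one\to W_H$ and $W_H\to W_H\otimes W_H$.
\end{lemma}
\begin{proof}
The matrices $w_{ij}=w_{ji}$ are real, which gives self-duality. Orthogonality of the rows gives $\sum_b(w_{ij})_{ab}=\delta_{ij}$. Orthogonality of the columns gives $\sum_j(w_{ij})_{ab}(w_{jk})_{a'b}=\delta_{aa'}(w_{ik})_{ab}$.
\end{proof}
\noindent
Thus $W_H$ is a Frobenius monoid in $\End(F)$ with underlying algebra $\C^N$.

Let $\pi_n=\pi_n^H$ be the representation of $O(S_N^+)$ given by $W_H^{\otimes n}$, with $\pi_0=\epsilon$. We have $(\pi_m\otimes\pi_n)\Delta=\pi_{m+n}$, and each $W_H^{\otimes n}$ is self-dual. It follows that $\bigcap_n\ker\pi_n$ is a Hopf $*$-ideal.

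\begin{definition}[{\cite{BanicaBichon}}]
The \emph{quantum permutation group} $G_H$ of $H$ is the compact quantum group with Hopf $*$-algebra
\[
A_H=O(S_N^+)\Big/\bigcap_{n\geq0}\ker\pi_n^H .
\]
We write $|G_H|=\dim A_H$, and say that $H$ has \emph{finite depth} if this is finite.
\end{definition}
\noindent
Let $\Irr_H$ be the set of classes of irreducible UPTs occurring in the powers of $W_H$. If it is finite, then $A_H\cong\bigoplus_{\alpha\in\Irr_H}M_{d_\alpha}(\C)$. Otherwise $A_H$ has infinitely many irreducible representations, and $|G_H|=\infty$.

Like any Hopf $*$-algebra generated by a unitary corepresentation, $A_H$ has a faithful Haar state $h$, with $(h\otimes\id)\Delta=(\id\otimes h)\Delta=h(\cdot)1$~\cite[\S1.6]{NT}. Since the antipode is involutive, $h$ is a trace.

Transposition does not affect finiteness of the depth; for subfactors this is a theorem of Sato~\cite{Sato}. We need it in the following form.

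\begin{lemma}\label{lem:pairing}
There is a nondegenerate bilinear pairing $A_{H^T}\times A_H\to\C$ such that
\[
\langle y,\;u_{i_1j_1}\cdots u_{i_mj_m}\rangle=\pi_m^{H^T}(y)_{(i_1,\dots,i_m),(j_1,\dots,j_m)} .
\]
In particular $|G_H|=|G_{H^T}|$.
\end{lemma}
\begin{proof}
Take formal monomials $x=u_{i_1j_1}\cdots u_{i_mj_m}$ and $y=u_{a_1b_1}\cdots u_{a_nb_n}$. Expanding the definitions,
\[
\pi_n^H(x)_{(a_t),(b_t)}=\sum\ \prod_{s=1}^m\prod_{t=1}^n\bigl(w^H_{i_s^{t-1}i_s^{t}}\bigr)_{a_t^{s-1}a_t^{s}} .
\]
Here $i_s^0=i_s$, $i_s^n=j_s$, $a_t^0=a_t$, $a_t^m=b_t$, and the other indices are summed. By~\eqref{eq:w} we have $(w^H_{ij})_{ab}=(w^{H^T}_{ab})_{ij}$, so the same sum equals $\pi_m^{H^T}(y)_{(i_s),(j_s)}$.

Extend this number bilinearly to the free algebra. By the first expression, the kernel in the variable $x$ is the common kernel of the $\pi_n^H$. By the second, the kernel in $y$ is the common kernel of the $\pi_m^{H^T}$.
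\end{proof}

\subsection{Quantum equivalences as modifications}
\begin{definition}
An \emph{exchange pair} $H\to K$ on $\cH\neq0$ is a pair $(P,Q)$ of $N\times N$ magic unitaries on $\cH$ such that, for all $i,k$,
\begin{equation}\label{eq:exchange}
\Bigl(\sum_jw^H_{ij}\otimes P_{jk}\Bigr)\,Q\;=\;Q\,\Bigl(\sum_lw^K_{lk}\otimes P_{il}\Bigr).
\end{equation}
Here $Q$ is regarded as the operator $\sum_{a,b}|a\rangle\langle b|\otimes Q_{ab}$ on $\C^N\otimes\cH$.
\end{definition}
\noindent
For f.d.\ $\cH$, equation~\eqref{eq:exchange} says that the swap map followed by $Q$ is a unitary modification $P\otimes W_K\to W_H\otimes P$.

To compare exchange pairs with quantum equivalences, we define, for any magic unitaries $P,Q$,
\[
C^c_{ij}=\sum_bH_{ib}H_{jb}\,Q_{bc},\qquad R^i_{cd}=\sum_lK_{lc}K_{ld}\,P_{il}.
\]
These are self-adjoint unitaries, symmetric in their lower indices. They satisfy
\begin{equation}\label{eq:CR}
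C^c_{ij}C^c_{jk}=C^c_{ik},\qquad R^i_{bc}R^i_{cd}=R^i_{bd},\qquad
\sum_cC^c_{ij}=N\delta_{ij},\qquad\sum_iR^i_{cd}=N\delta_{cd}.
\end{equation}

\begin{lemma}\label{lem:flat}
The pair $(P,Q)$ is an exchange pair if and only if, for all $i,j,c,d$,
\begin{equation}\label{eq:flat}
R^j_{cd}\,C^c_{ij}=C^d_{ij}\,R^i_{cd}.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:w}, the $(a,c)$ entry of~\eqref{eq:exchange} reads
\[
\frac1N\sum_{j'}H_{ia}H_{j'a}\,P_{j'k}\,C^c_{ij'}
=\frac1N\sum_{d'}K_{kc}K_{kd'}\,Q_{ad'}\,R^i_{cd'} .
\]
Fix $i$ and $c$, multiply by $H_{ia}H_{ja}K_{kc}K_{kd}$, and sum over $a$ and $k$. This is an invertible transformation from arrays indexed by $(a,k)$ to arrays indexed by $(j,d)$. By orthogonality, it takes the two sides to the two sides of~\eqref{eq:flat}.
\end{proof}

\begin{proposition}\label{prop:forward}
If $(p,q)$ is a quantum equivalence $H\to K$, then $P=(p_{ij}^2)$ and $Q=(q_{ab}^2)$ form an exchange pair.
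\end{proposition}
\begin{proof}
Put $x=Hq=pK$. Distinct entries in a row or column of a signed magic unitary have product zero. The two expressions for $x$ therefore give
\[
x_{jc}x_{ic}=C^c_{ij},\qquad x_{id}x_{ic}=R^i_{cd},\qquad x_{ic}^2=1 .
\]
Both sides of~\eqref{eq:flat} are equal to $x_{jd}x_{ic}$.
\end{proof}

\noindent
Squaring discards the signs. They can be restored at the cost of doubling the Hilbert space.

\begin{construction}\label{con:lift}
Given an exchange pair $(P,Q)$ on $\cH$, define
\[
p_{ik}=K_{k1}\,C^1_{1i}P_{ik},\qquad q_{ac}=H_{1a}\,R^1_{1c}Q_{ac},
\]
and let $\hat p,\hat q$ have the following entries, acting on $\cH\oplus\cH$:
\[
\hat p_{ik}=\begin{pmatrix}0&p_{ik}^*\\p_{ik}&0\end{pmatrix},\qquad
\hat q_{ac}=\begin{pmatrix}0&q_{ac}^*\\q_{ac}&0\end{pmatrix}.
\]
\end{construction}

\begin{proposition}\label{prop:lift}
The pair $(\hat p,\hat q)$ is a quantum equivalence $H\to K$.
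\end{proposition}
\begin{proof}
There are three things to check.
\begin{itemize}
\item \emph{The linear relation.} We have $(pK)_{ic}=C^1_{1i}R^i_{1c}$ and $(Hq)_{ic}=R^1_{1c}C^c_{1i}$. These agree by~\eqref{eq:flat} with $j=d=1$. As $H$ and $K$ are real, $H\hat q=\hat pK$ follows.

\item \emph{The matrix $\hat p$ is signed magic.} We have $\hat p_{ik}^2=P_{ik}\oplus P'_{ik}$, where $P'_{ik}=C^1_{1i}P_{ik}C^1_{1i}$. The $P'_{ik}$ are projections with row sums $1$.

Multiply~\eqref{eq:flat} by $P_{jk}$ on the left and $P_{ik}$ on the right. Both $R$ factors become the sign $K_{kc}K_{kd}$, so $P_{jk}C^c_{ij}P_{ik}$ does not depend on $c$. For $i\neq j$ its sum over $c$ vanishes by~\eqref{eq:CR}. Hence
\[
P'_{jk}P'_{ik}=C^1_{1j}\,(P_{jk}C^1_{ij}P_{ik})\,C^1_{1i}=0 .
\]
Each column sum of $P'$ is therefore at most $1$. The $N$ column sums add up to $N$, so each equals $1$.

\item \emph{The matrix $\hat q$ is signed magic.} Here $\hat q_{ac}^2=Q_{ac}\oplus Q'_{ac}$, where the projections $Q'_{ac}=R^1_{1c}Q_{ac}R^1_{1c}$ have column sums $1$. Multiplying~\eqref{eq:flat} by $Q_{ad}$ on the left and $Q_{ac}$ on the right shows that $Q_{ad}R^i_{cd}Q_{ac}$ does not depend on $i$. By~\eqref{eq:CR} it vanishes for $c\neq d$. So $Q'_{ad}Q'_{ac}=0$, and we conclude as before.\qedhere
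\end{itemize}
\end{proof}

\section{Classification in finite depth}\label{sec:class}

\subsection{An invariant of finite-dimensional quantum isomorphism}
\begin{definition}
For a Hadamard matrix $H$ of size $N$, put
\[
a_n(H)=N^{-2n}\dim\End(W_H^{\otimes n}),\qquad b_n(H)=a_n(H)\,a_n(H^T).
\]
\end{definition}

\begin{lemma}\label{lem:limit}
The numbers $a_n(H)$ are positive and converge to $1/|G_H|$, where $1/\infty=0$. For Kronecker products, $a_n(H\otimes L)=a_n(H)a_n(L)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the fusion matrix of $W_H$ on $\ell^2(\Irr_H)$. It is symmetric, its graph is connected, and
\[
a_n(H)=\|(\Lambda/N)^n\delta_\one\|^2>0 .
\]
By Lemma~\ref{lem:frob}, $W_H=\one\oplus Z$ with $d_Z=N-1$. Lemma~\ref{lem:fusion} then places the spectrum of $\Lambda$ in $[2-N,N]$. So $a_n(H)$ converges to the squared norm of the projection of $\delta_\one$ onto $\ker(\Lambda-N)$.

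Let $f\neq0$ be a real vector in this kernel, and put $g(\alpha)=f(\alpha)/d_\alpha$. Then
\[
g(\alpha)=\sum_\beta\frac{\Lambda(\beta,\alpha)d_\beta}{Nd_\alpha}\,g(\beta),
\]
and the coefficients sum to $1$. Since $g\in\ell^2$, one of $\pm g$ attains a positive maximum. By connectedness $g$ is constant, which forces $\Irr_H$ to be finite.

The limit is thus $0$ in infinite depth. In finite depth the kernel is spanned by $(d_\alpha)$, and the limit is $1/\sum_\alpha d_\alpha^2=1/|G_H|$.

For the last claim, the entries of $W_{H\otimes L}^{\otimes n}$ are, after reordering tensor factors, $(W_H^{\otimes n})_{ij}\otimes(W_L^{\otimes n})_{kl}$. Summing over $l$ or over $j$ shows that they generate the tensor product of the two image algebras. Its commutant is the tensor product of the two commutants.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Suppose there is a quantum isomorphism $X_H\to X_K$ of dimension $D<\infty$. Then, for every $n$,
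\[
D^{-4}\leq\frac{b_n(K)}{b_n(H)}\leq D^4 .
\]
Consequently $|G_K|\leq D^2|G_H|$.
\end{theorem}
\begin{proof}
Neither $b_n(K)$ nor $|G_K|$ changes under transposition. By Lemma~\ref{lem:graphs}, we may therefore assume that there is a quantum equivalence $H\to K$ of dimension at most $D$.

Proposition~\ref{prop:forward} gives a UPT $P$ with $1\leq d_P\leq D$ and $P\otimes W_K\cong W_H\otimes P$. Applying this $n$ times,
\[
P\otimes W_K^{\otimes n}\;\cong\;W_H^{\otimes n}\otimes P .
\]
Lemma~\ref{lem:fusion}, applied to each side, gives $a_n(K)\leq D^2a_n(H)$ and $a_n(H)\leq D^2a_n(K)$. The same argument applies to the quantum equivalence $H^T\to K^T$, and multiplying proves the first claim.

By Lemmas~\ref{lem:pairing} and~\ref{lem:limit}, $b_n(H)\to|G_H|^{-2}$, and likewise for $K$. This gives the second claim.
\end{proof}

\subsection{Constructing quantum isomorphisms}
To solve~\eqref{eq:exchange}, we look for a magic unitary $P$ which absorbs $W_H$ on the left and $W_K$ on the right. Regular representations have this property, by Fell absorption (see~\cite{BS}). The point to check is that the absorbing unitaries are themselves magic. This comes from the Frobenius structure.

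\begin{construction}\label{con:regular}
Let $L_H$ be the completion of $A_H$ in the norm $\|x\|^2=h(x^*x)$. The generators $u_{ij}$ act on it by left multiplication, as a magic unitary. Define functionals $\phi_{ab}(x)=\pi_1(x)_{ab}$ and linear maps $A_H\to A_H$ by
\[
v_{ab}=(\phi_{ab}\otimes\id)\Delta,\qquad v'_{ab}=(\id\otimes\phi_{ab})\Delta .
\]
\end{construction}

\begin{lemma}\label{lem:absorb}
The matrices $V_H=(v_{ab})$ and $V'_H=(v'_{ab})$ extend to magic unitaries on $L_H$. On $\C^N\otimes L_H$ they satisfy
\begin{equation}\label{eq:absorb}
V_H(1\otimes u_{ik})V_H^*=\sum_jw_{ij}\otimes u_{jk},\qquad
V'_H(1\otimes u_{ik})V_H'^*=\sum_lw_{lk}\otimes u_{il}.
\end{equation}
\end{lemma}
\begin{proof}
The modifications of Lemma~\ref{lem:frob} and their adjoints intertwine the representations $\pi_0,\pi_1,\pi_2$. Taking matrix entries gives
\[
\sum_a\phi_{ab}=\epsilon=\sum_b\phi_{ab},\qquad(\phi_{ab}\otimes\phi_{ab})\Delta=\phi_{ab}.
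\]
So the $v_{ab}$ are idempotents with row and column sums $1$. By invariance of $h$,
\[
\sum_a\|v_{ab}(x)\|^2=(\phi_{bb}\otimes h)\Delta(x^*x)=\|x\|^2 .
\]
Each $v_{ab}$ is thus a contractive idempotent, hence an orthogonal projection.

Since $\Delta$ and $\pi_1$ are multiplicative,
\[
v_{ab}(u_{ik}x)=\sum_{j,c}(w_{ij})_{ac}\,u_{jk}\,v_{cb}(x).
\]
This is the first equation of~\eqref{eq:absorb}. Exchanging the two legs of $\Delta$ proves the statements about $V'_H$.
\end{proof}

\begin{proposition}\label{prop:explicit}
For any Hadamard matrices $H,K$ of the same size, the following is an exchange pair $H\to K$ on $L_H\otimes L_K$:
\begin{equation}\label{eq:explicit}
P_{ik}=\sum_ju_{ij}\otimes u_{jk},\qquad Q_{ac}=\sum_bv_{ab}\otimes v'_{cb}.
\end{equation}
\end{proposition}
\begin{proof}
Both are composites of magic unitaries, so they are magic. On $\C^N\otimes L_H\otimes L_K$, write $V$ for $V_H$ acting on the first and second factors, and $V'$ for $V'_K$ acting on the first and third. Then $Q=VV'^*$. By~\eqref{eq:absorb},
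\[
\sum_jw^H_{ij}\otimes P_{jk}=V(1\otimes P_{ik})V^*,\qquad
\sum_lw^K_{lk}\otimes P_{il}=V'(1\otimes P_{ik})V'^* .
\]
Both sides of~\eqref{eq:exchange} therefore equal $V(1\otimes P_{ik})V'^*$.
\end{proof}

\noindent
With Proposition~\ref{prop:lift} and Lemma~\ref{lem:graphs}, this gives an explicit quantum isomorphism $X_H\to X_K$ of dimension $2|G_H||G_K|$. Combining it with Theorem~\ref{thm:obstruction}, we obtain the classification.

\begin{theorem}\label{thm:class}
Let $H,K$ be Hadamard matrices of the same size, and suppose $H$ has finite depth. The following are equivalent:
\begin{itemize}
\item $X_H\cong_qX_K$.
\item $K$ has finite depth.
\end{itemize}
When they hold, the least dimension $D$ of a quantum isomorphism $X_H\to X_K$ satisfies
\[
\sqrt{|G_K|/|G_H|}\;\leq\;D\;\leq\;2\,|G_H|\,|G_K| .
\]
\end{theorem}

\subsection{Approximate quantum isomorphisms}
The operators~\eqref{eq:explicit} can sometimes be approximated by matrices even in infinite depth. Recall that $G_H$ is \emph{coamenable} if the counit is bounded on the reduced $C^*$-algebra, the closure of $A_H$ in $B(L_H)$. We use three standard results.
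\begin{itemize}
\item If $G_H$ is coamenable, then the matrix $M(\beta,\alpha)=\dim\Hom(\beta,u\otimes\alpha)$, indexed by the irreducible corepresentations of $A_H$, has norm $N$ on $\ell^2$~\cite{Banica},~\cite[\S2.7]{NT}.
\item A compact quantum group with tracial Haar state and nuclear reduced $C^*$-algebra is coamenable~\cite{Ruan,BMT}.
\item Let $\mathcal B\subset B(\cH)$ be a separable unital $C^*$-algebra. Suppose a state $\psi$ on $B(\cH)$ satisfies $\psi(bx)=\psi(xb)$ for all $b\in\mathcal B$ and $x\in B(\cH)$. Then $\mathcal B$ has a unital $*$-homomorphism into a tracial ultraproduct of matrix algebras~\cite[Thm.~6.2.7]{BO}.
\end{itemize}

\begin{proposition}\label{prop:approx}
Let $H,K$ have the same size. If $G_H$ and $G_K$ are coamenable, then $X_H\cong_{qa}X_K$.
\end{proposition}
\begin{proof}
For an irreducible unitary corepresentation $\alpha$ of $A_H$, of dimension $n_\alpha$, let $z_\alpha$ be the projection of $L_H$ onto the span of its coefficients. These subspaces are subcoalgebras, so the projections $v_{ab}$ and $v'_{ab}$ commute with $z_\alpha$.

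As $h$ is a trace, the vectors $\sqrt{n_\alpha}\,\alpha_{kl}$ are orthonormal. Decomposing $u\otimes\alpha$ into irreducibles gives, in the Hilbert--Schmidt norm,
\[
\sum_{i,j}\|z_\beta u_{ij}z_\alpha\|_2^2=n_\alpha\sum_{i,j,k,l}\|z_\beta(u_{ij}\alpha_{kl})\|^2=n_\alpha n_\beta M(\beta,\alpha).
\]
For a finitely supported unit vector $f\geq0$, put $T_H=\sum_\alpha f(\alpha)z_\alpha/n_\alpha$. Then $\|T_H\|_2=1$ and
\[
\sum_{i,j}\|[u_{ij},T_H]\|_2^2=2N-2\langle Mf,f\rangle .
\]
The matrix $M$ is symmetric, has nonnegative entries and has norm $N$, so the right side can be made arbitrarily small.

Do the same for $K$, and put $T=T_H\otimes T_K$. These operators commute with the entries of $Q$ in~\eqref{eq:explicit}, and asymptotically commute with those of $P$ in the Hilbert--Schmidt norm. A weak$^*$ limit point of the states $x\mapsto\Tr(TxT)$ therefore satisfies the hypothesis of the third result above, for the $C^*$-algebra generated by these entries.

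We obtain an exchange pair in a tracial ultraproduct of matrix algebras. Proposition~\ref{prop:lift} and Lemma~\ref{lem:graphs} turn it into a quantum isomorphism with entries in the $2\times2$ matrices over that ultraproduct, which again form such an ultraproduct.
\end{proof}

\section{Hadamard graphs on 64 vertices}\label{sec:example}

\subsection{Matrices of finite depth}
\begin{example}\label{ex:sylvester}
For the Sylvester matrix $S$ of a group $E$, the operator $w_{ij}$ is the projection onto $\chi_{i+j}$. So $W_S$ is the direct sum of the one-dimensional UPTs given by the translations of $E$. These are closed under composition, whence $|G_S|=|E|$.
\end{example}

\noindent
The class of the Sylvester graph contains other graphs, as the next example shows.

\begin{example}[{cf.~\cite{Burstein}}]\label{ex:twist}
Let $E_1,E_2$ be elementary abelian $2$-groups, and choose signs $T_{ib}$ for $i\in E_1$ and $b\in E_2$. Then
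\[
H_{(i,k),(a,b)}=\chi_i(a)\,\chi_k(b)\,T_{ib}
\]
is a Hadamard matrix. Write $\tau_c$ for translation by $c$ on $\C^{E_2}$, $D_{ij}$ for the diagonal matrix $(T_{ib}T_{jb})_b$, and $\kappa_m$ for the projection onto $\chi_m\in\C^{E_1}$. Then
\[
(W_H^{\otimes n})_{(i,k),(j,l)}=\frac1{|E_2|}\sum_{c\in E_2}\chi_{k+l}(c)\sum_{i=i_0,i_1,\dots,i_n=j}\ \bigotimes_{t=1}^n\bigl(\kappa_{i_{t-1}+i_t}\otimes D_{i_{t-1}i_t}\tau_cD_{i_{t-1}i_t}\bigr).
\]
For $n=1$ this follows from~\eqref{eq:w}. In general, summing over the intermediate indices in $E_2$ forces the same $c$ to occur in every factor.

For fixed $(m_t)$ and $(b_t)$, the vectors $\bigotimes_t(\chi_{m_t}\otimes|b_t+c\rangle)$, with $c\in E_2$, span an invariant subspace of dimension $|E_2|$. In this basis all matrix coefficients lie in $\{0,\pm1/|E_2|\}$. These subspaces span, and only finitely many UPTs have this form. So $H$ has finite depth, and $X_H\cong_qX_S$ for the Sylvester matrix $S$ of the same size.

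Now take $E_1=E_2=\F_2^2$ and exactly one $T_{ib}=-1$. The entrywise product of the four rows $(i,0)$ has sum $8$. For four rows of $S=S^T$ the sum is always $0$ or $16$. By Lemma~\ref{lem:graphs} in dimension $1$, the graphs $X_H$ and $X_S$ are not isomorphic.
\end{example}

\subsection{A matrix of infinite depth}
\begin{construction}\label{con:K}
Let $\omega$ generate $\F_4^\times$, and let $E$ be the additive group $\F_2\times\F_4$. Define a $3$-cycle $\theta$ on $E$ by
\[
\theta(0,z)=(0,z),\qquad\theta(1,z)=(1,\omega z).
\]
Let $K$ be the matrix with rows and columns indexed by $\F_2\times E$ and entries
\[
K_{(r,i),(0,a)}=\chi_i(a),\qquad K_{(r,i),(1,a)}=(-1)^r\chi_{\theta i}(a).
\]
Rows $(r,i)$ and $(s,j)$ have inner product $8\delta_{ij}(1+(-1)^{r+s})$, so $K$ is a Hadamard matrix of size $16$. Replacing $\theta$ by the identity gives the Sylvester matrix.
\end{construction}

\noindent
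We will describe $A_{K^T}$ using permutations of words over $E$. Write $\theta_m=\theta$ for odd $m$ and $\theta_m=\id$ for even $m$.

\begin{definition}
For $\nu\in\{0,1\}$ and $k\in E$, let $g_{\nu,k}$ send a word $i_0i_1\cdots$ to the word $j_0j_1\cdots$ of the same length determined by
\begin{equation}\label{eq:automaton}
\begin{aligned}
\theta_\nu i_0+\theta_\nu j_0&=k,\\
\theta_{\nu+m+1}i_{m+1}+\theta_{\nu+m+1}j_{m+1}&=\theta_{\nu+m+1}i_m+\theta_{\nu+m+1}j_m\qquad(m\geq0).
\end{aligned}
\end{equation}
These equations are symmetric in the two words, so $g_{\nu,k}$ is an involution. Let $\mathcal G$ be the group generated by these sixteen involutions.
\end{definition}
\noindent
The action commutes with truncation. We therefore get the same group whether we act on all finite words or on infinite words.

\begin{lemma}\label{lem:model}
The $*$-algebra $A_{K^T}$ has a faithful representation on $\bigoplus_{m\geq0}\C^{E^m}$ whose image is generated by $\mathcal G$ and a set of diagonal projections.
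\end{lemma}
\begin{proof}
The entries $w_{(r,i),(s,j)}$ of $W_K$ depend only on $r+s$, $i$ and $j$. This persists in tensor powers, so it also holds for the generators of $A_K$. Put
\[
\tilde u_{ij}=u_{(0,i),(0,j)}-u_{(0,i),(1,j)}\in A_K .
\]
Since $u_{(r,i),(s,j)}=\frac12(\tilde u_{ij}^2+(-1)^{r+s}\tilde u_{ij})$, these elements generate $A_K$.

The matrix $u$ is block diagonal for the decomposition of $\C^{\F_2\times E}$ into vectors even and odd in $r$, and $\tilde u$ is its odd block. By Lemma~\ref{lem:pairing}, the formula
\[
\rho_m(y)_{I,J}=\langle y,\;\tilde u_{i_0j_0}\cdots\tilde u_{i_{m-1}j_{m-1}}\rangle\qquad(I,J\in E^m)
\]
therefore defines a subrepresentation $\rho_m$ of $\pi_m^{K^T}$. Nondegeneracy of the pairing shows that $\rho=\bigoplus_m\rho_m$ is faithful.

Define an orthonormal basis of the column space $\C^E\oplus\C^E$ by $e_{0,k}=(\chi_k,0)/\sqrt8$ and $e_{1,k}=(0,\chi_k)/\sqrt8$. Then
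\[
\xi_{(r,i),(s,j)}=\tfrac1{\sqrt2}\bigl(e_{0,i+j}+(-1)^{r+s}e_{1,\theta i+\theta j}\bigr),
\]
and hence
\begin{equation}\label{eq:odd}
\pi_1^K(\tilde u_{ij})=|e_{0,i+j}\rangle\langle e_{1,\theta i+\theta j}|+|e_{1,\theta i+\theta j}\rangle\langle e_{0,i+j}| .
\end{equation}
The generators of $A_{K^T}$ pair with $A_K$ as the matrix entries of $\pi_1^K$. After a change of basis, $\rho(A_{K^T})$ is thus generated by the operators $y_{e,e'}$ with entries
\[
(y_{e,e'})_{I,J}=\langle e|\,\pi_1^K(\tilde u_{i_0j_0})\cdots\pi_1^K(\tilde u_{i_{m-1}j_{m-1}})\,|e'\rangle,
\]
where $e,e'$ range over the basis just defined.

Take $e=e_{\nu,k}$ and evaluate this product from the left using~\eqref{eq:odd}. We get zero unless~\eqref{eq:automaton} holds. When it holds, we get $1$ for exactly one $e'$ and $0$ for the others. So $\sum_{e'}y_{e,e'}$ is the permutation matrix of $g_{\nu,k}$, and each $y_{e,e'}g_{\nu,k}$ is a diagonal projection.
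\end{proof}

\begin{lemma}\label{lem:infinite}
Let $k=(1,0)\in E$. The product of $g_{0,k}$ and $g_{1,k}$ has infinite order.
\end{lemma}
\begin{proof}
Start with the infinite word whose $m$th letter is $(m\bmod2,\ \delta_{m0})$. Apply $g_{0,k},g_{1,k},g_{0,k},\dots$ in turn. The map $\theta$ preserves first coordinates, so by~\eqref{eq:automaton} each step flips all of them. After $n$ steps the $m$th letter therefore has the form
\[
(m+n\bmod2,\ z_{m,n}),\qquad z_{m,n}\in\F_4 .
\]
Put $z_{-1,n}=0$. For all $m\geq-1$ and $n\geq0$, the second coordinates of~\eqref{eq:automaton} say that
\[
z_{m,n}+z_{m+1,n+1}=
\begin{cases}
\omega\,(z_{m+1,n}+z_{m,n+1})&\text{if $m+n$ is even},\\
z_{m+1,n}+z_{m,n+1}&\text{if $m+n$ is odd}.
\end{cases}
\]
Substitute $z_{m,n}=y_{m,n}$ for $m+n$ even and $z_{m,n}=\omega y_{m,n}$ for $m+n$ odd. Since $\omega^{-1}=\omega^2$, both cases become
\[
y_{m,n}+y_{m+1,n+1}=\omega^2(y_{m+1,n}+y_{m,n+1}).
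\]
Let $Y_n=\sum_{m\geq0}y_{m,n}t^m\in\F_4[[t]]$, so that $Y_0=1$. Multiplying by $t^{m+1}$ and summing gives $tY_n+Y_{n+1}=\omega^2(Y_n+tY_{n+1})$. Hence
\[
Y_n=\left(\frac{\omega^2+t}{1+\omega^2t}\right)^n .
\]
The numerator vanishes at $t=\omega^2$ and the denominator does not. So $Y_n\neq1$ for $n\geq1$, and the word never returns to its initial value.
\end{proof}

\begin{lemma}\label{lem:solvable}
The group $\mathcal G$ is solvable.
\end{lemma}
\begin{proof}
Write an infinite word as $(\varepsilon,z)\in\F_2^{\mathbb N}\times\F_4^{\mathbb N}$. Consider the group of all bijections
\[
(\varepsilon,z)\mapsto(\varepsilon+\eta,\ \lambda_\varepsilon z+\mu_\varepsilon),
\]
where $\eta$ is a constant sequence, each $\lambda_\varepsilon$ is a linear bijection, and $\mu_\varepsilon\in\F_4^{\mathbb N}$. Discarding the $\mu_\varepsilon$ is a homomorphism with abelian kernel.

For fixed $\varepsilon$, the equations~\eqref{eq:automaton} are linear over $\F_4$ in the second coordinates, with the second coordinate of $k$ as their only constant term. So $g_{\nu,(\eta,\zeta)}$ lies in this group, and its image under the homomorphism is $g_{\nu,(\eta,0)}$. For $\eta=0$ this is the identity. The image of $\mathcal G$ is therefore generated by two involutions, and so is solvable.
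\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be the Sylvester matrix of size $16$, and $K$ the matrix of Construction~\ref{con:K}. Then:
\begin{itemize}
\item There is no finite-dimensional quantum isomorphism $X_S\to X_K$.
\item $X_S\cong_{qa}X_K$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:model}, the element $g=g_{0,k}g_{1,k}$ of Lemma~\ref{lem:infinite} belongs to $A_{K^T}$. Suppose this algebra were finite-dimensional. The permutation matrices $\rho_m(g)$ would then all have their eigenvalues in one finite set of roots of unity, so $g$ would have finite order. This contradicts Lemma~\ref{lem:infinite}. Hence $|G_K|=|G_{K^T}|=\infty$, whereas $|G_S|=16$. The first claim follows from Theorem~\ref{thm:obstruction}.

The $\mathcal G$-conjugates of the diagonal projections in Lemma~\ref{lem:model} are again diagonal, so they commute in $A_{K^T}$. They generate a commutative unital $C^*$-subalgebra $\mathcal C$ of the reduced $C^*$-algebra, normalised by $\mathcal G$. The reduced $C^*$-algebra is generated by $\mathcal C$ and $\mathcal G$, so it is a quotient of the full crossed product $\mathcal C\rtimes\mathcal G$.

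By Lemma~\ref{lem:solvable}, $\mathcal G$ is amenable, so this crossed product and its quotients are nuclear~\cite{BO}. Thus $G_{K^T}$ is coamenable. So is the finite quantum group $G_S$. Proposition~\ref{prop:approx} now gives $X_S\cong_{qa}X_{K^T}\cong X_K$.
\end{proof}

\noindent
In each size below $16$ there is at most one Hadamard matrix up to signed permutations of rows and columns~\cite{Horadam}. So no pair of Hadamard graphs on fewer than $64$ vertices is a counterexample. Larger ones are obtained from Kronecker products.

\begin{corollary}\label{cor:many}
Let $k\geq1$, and suppose $M=1$ or there is a Hadamard matrix of size $M$. Then there are $k+1$ Hadamard matrices of size $16^kM$ no two of whose graphs are related by a finite-dimensional quantum isomorphism.
\end{corollary}
\begin{proof}
Let $L$ be a Hadamard matrix of size $M$, omitted if $M=1$. For $0\leq r\leq k$ put
\[
H_r=K^{\otimes r}\otimes S^{\otimes(k-r)}\otimes L .
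\]
By Lemma~\ref{lem:limit}, for $r>s$ we have
\[
\frac{b_n(H_r)}{b_n(H_s)}=\left(\frac{b_n(K)}{b_n(S)}\right)^{r-s}.
\]
This tends to $0$, since $b_n(K)\to0$ and $b_n(S)\to16^{-2}$. Theorem~\ref{thm:obstruction} applies.
\end{proof}

\begin{remark}
Two questions are left open. Among matrices of infinite depth, Theorem~\ref{thm:obstruction} gives a necessary condition for $\cong_q$, but we have no classification. We also do not know whether $X_H\cong_{qa}X_K$ holds for all Hadamard matrices of the same size, without the coamenability hypothesis of Proposition~\ref{prop:approx}.
\end{remark}

\end{document}
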